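\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FG}{\mathsf{F}}
\newcommand{\FS}{\mathsf{S}}
\newcommand{\FW}{\mathsf{W}}
\newcommand{\PB}{\mathit{PB}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PAut}{\operatorname{PAut}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Nec}{\mathrm{Nec}}

\title{A sharp pasting theorem for Gray-categories}
\author{Claude}
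\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Vittorio proved that the composites of a pasting scheme in a $\Gray$-category form a contractible groupoid. We compute the groupoid of all composites of an arbitrary $2$-dimensional diagram, whose cells may have empty sources and targets. When the cells are distinct it is equivalent to a product of pure braid groups, one for each region of the string diagram. In all cases it is contractible if and only if no region has two holes. We deduce a pasting theorem for $3$-cells, and we show that the same groupoid is the whole space of composites in the free $(\infty,2)$-category. Finally, we disprove Henry's conjectured pasting theorem for non-unital computads. It fails in dimension $3$, and for regular computads in dimension $4$, and both dimensions are the least possible.
\end{abstract}

\maketitle

\section{Introduction}

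Two $2$-cells $\alpha\colon f\Rightarrow f'$ and $\beta\colon g\Rightarrow g'$ that sit side by side can be composed in two orders. In a $\Gray$-category \cite{GPS} the results are related by an invertible $3$-cell
\[
\gamma_{\alpha,\beta}\colon\ \alpha g\cdot f'\beta\ \Rrightarrow\ f\beta\cdot\alpha g',
\]
called a Gray cell. (We write all compositions in diagrammatic order.) A larger diagram has many composites, and there are many ways to pass from one to another by Gray cells. Extending Power's theorem for $2$-categories \cite{Power}, Di Vittorio \cite[Theorem 4.24]{DV} showed that for a pasting scheme these choices form a contractible groupoid.

He points out two limits of this result. It concerns the composites produced by Power's algorithm, whose comparison with all composites in the free $\Gray$-category is left open, and it does not paste $3$-cells. A third limit is that the faces of a pasting scheme have non-empty source and target, unlike the unit and counit of an adjunction. This restriction cannot simply be dropped. If $f,f',g,g'$ are all the identity of one object, then $\gamma_{\alpha,\beta}\gamma_{\beta,\alpha}$ is a double braiding, which need not be trivial.

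We remove all three limits. By a \emph{pasting diagram} we mean any $2$-cell of the free $2$-category on any computad, and its \emph{composites} are all the $2$-cells above it in the free $\Gray$-category. An \emph{island} is a connected component of its string diagram that does not reach the boundary. Each island floats in one region $R$ of the string diagram, and we write $k(R)$ for the number of islands floating in $R$. Thus $k(R)$ is the number of holes in $R$. Let $\PB_k$ be the pure braid group on $k$ strands.

\begin{introthm}{\ref{main}}
The groupoid of composites of a pasting diagram is connected. Its vertex group contains $\prod_R\PB_{k(R)}$ with finite index, and equals this product if no generating $2$-cell is repeated. The groupoid is contractible if and only if $k(R)\le1$ for every region $R$.
\end{introthm}

We call a diagram \emph{rigid} if it satisfies the last condition. For a pasting scheme every $k(R)$ is zero, and we recover Di Vittorio's theorem. A $3$-dimensional pasting diagram is a $3$-cell of a free strict $3$-category, and its \emph{slices} are the $2$-cells through which it factors.

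\begin{introthm}{\ref{three}}
A $3$-dimensional pasting diagram with rigid slices has exactly one composite between any chosen composites of its source and target. If some slice is not rigid, and none of its generating $3$-cells has an identity as source or target, then it has infinitely many. The quotient map from a free $\Gray$-category to the corresponding free strict $3$-category is a triequivalence if and only if every $2$-cell from an identity $1$-cell to itself is an identity.
\end{introthm}

One would like to have such results for all weak higher categories. For $2$-dimensional diagrams we prove that the groupoid of composites is the entire homotopy type of the space of composites in the free $(\infty,2)$-category (Theorem \ref{infty}). In general, call a computad a \emph{homotopy computad} if the pushouts of strict $n$-categories that attach its generators remain pushouts of $(\infty,n)$-categories. Henry's conjecture, in the form recorded by Campion \cite{Campion}, says that this holds for every \emph{non-unital} computad, meaning one in which no generator has an identity as source or target \cite{Henry1}. Chanavat \cite{Chanavat} has proved it in dimension at most $3$ for the smaller class of \emph{regular} computads \cite{Henry2}. Neither of her two restrictions can be removed.

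\begin{introthm}{\ref{henry}}
Every non-unital computad of dimension at most $2$ is a homotopy computad. There are a non-unital computad of dimension $3$ and a regular computad of dimension $4$ that are not.
\end{introthm}

Several sufficient conditions for contractibility were known. Houston \cite[Theorem 4.1]{Houston} treats the free Gray monoid on a multigraph. Joyal and Kock \cite{JK} prove that certain spaces of string diagrams are contractible, and identify the absence of islands as the reason. Delpeuch and Vicary \cite{DelV} show that exchange moves form a convergent rewriting system on connected and boundary-connected diagrams, and Forest and Mimram \cite{FM} derive coherence in $\Gray$-categories from convergence. Schelstraete \cite[Appendix A.2]{Sch} reduces equality of composites of Gray cells to equality of braids; Theorem \ref{main} determines which pure braids occur. Pasting theorems for $(\infty,2)$-categories are due to Columbus \cite{Columbus} and to Hackney, Ozornova, Riehl and Rovelli \cite{HORR}, and for $(\infty,n)$-categories to Campion \cite{Campion} and Chanavat \cite{Chanavat}. These four works exclude generators with an identity as source or target.

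As in \cite{DV}, we orient the Gray cells and regard them as rewrites. In our generality the rewrites need not terminate. We use least common multiples of positive braids in place of Newman's lemma, and we identify the resulting groups inside the mapping class group of a disc.

\section{Preliminaries on braids}

The positive braid monoid $B_n^+$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
\[
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.
\]
The braid group $B_n$ has the same presentation, and $\PB_n$ is the kernel of its map to the symmetric group. A permutation $w$ lifts to a positive braid $\widetilde w$, given by any reduced expression of $w$. For $J\subseteq\{1,\dots,n-1\}$, let $\Delta_J$ be the lift of the longest element of the group generated by the transpositions $(j\ j{+}1)$ with $j\in J$. We use the following classical facts.

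\begin{prop}[\cite{Garside,BS,Deligne}]\label{garside}
The monoid $B_n^+$ embeds in $B_n$. Any $g,h\in B_n^+$ have a least common multiple $g\vee h$ for the prefix order. The least common multiple of the $\sigma_j$ with $j\in J$ is $\Delta_J$, for the prefix order and also for the suffix order.
\end{prop}

In mapping class groups, homeomorphisms and isotopies fix the boundary pointwise.

\begin{prop}[{\cite[Chapter 9 and Proposition 3.19]{FaM}}]\label{mcg}
The group $B_n$ is torsion-free and is the mapping class group of a disc with $n$ marked points. Deleting strands of a pure braid corresponds to forgetting marked points. If $S$ is a disc with $k$ holes, filling each hole with a once-marked disc gives a homomorphism from the mapping class group of $S$ to $\PB_k$, whose kernel is generated by the Dehn twists around the $k$ holes.
\end{prop}

The group $\PB_k$ is trivial for $k\le1$ and infinite for $k\ge2$. In particular $\PB_2$ is infinite cyclic, generated by the Dehn twist $\sigma_1^2$ around both marked points.

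\section{Rewriting by exchanges}

Until Section \ref{beyond}, a \emph{computad} $P$ is a directed graph together with a set of generators $\alpha\colon s\alpha\Rightarrow t\alpha$, where $s\alpha$ and $t\alpha$ are parallel paths, possibly empty.

\begin{defn}
A \emph{layer} is a triple $u\alpha v$ consisting of a generator $\alpha$ and two paths, its \emph{whiskers}, for which $u(s\alpha)v$ is a path. It has source $u(s\alpha)v$ and target $u(t\alpha)v$. A \emph{word} $p\Rightarrow q$ is a finite sequence of composable layers leading from the path $p$ to the path $q$. A \emph{scalar} is a non-empty word whose source and target are empty. An \emph{exchange} is a rewrite of two consecutive layers of the form
\begin{equation}\label{exch}
u\,\alpha\,w(s\beta)v\ \cdot\ u(t\alpha)w\,\beta\,v
\quad\longrightarrow\quad
u(s\alpha)w\,\beta\,v\ \cdot\ u\,\alpha\,w(t\beta)v .
\end{equation}
A \emph{pasting diagram} is an equivalence class of words under exchanges. The words in the class are its \emph{composites}.
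\end{defn}

Pasting diagrams are the $2$-cells of the free $2$-category $\FS(P)$. Each has finitely many composites, since exchanges preserve the source and the multiset of generators.

If \eqref{exch} applies to layers $i$ and $i+1$ of a word $x$, we denote the result by $x\sigma_i$. Either side of \eqref{exch} determines $u,w,v$, so $\sigma_i$ is an injective partial function on words of length $n$.

An \emph{$m$-cube} is an expression $u_0\alpha_1u_1\cdots\alpha_mu_m$ in which generators and paths are horizontally composable. Applying the generators in some order gives a word, called a \emph{reading} of the cube. If $\alpha_i$ is applied immediately before $\alpha_j$ and $i<j$, an exchange transposes them. By induction on $j$, the rewrites $\sigma_i,\dots,\sigma_{j-1}$ all apply to $x$ exactly when layers $i,\dots,j$ of $x$ are the left-to-right reading of a cube, and this cube is unique.

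\begin{lemma}\label{local}
For $i\ne j$, either side of the braid relation between $\sigma_i$ and $\sigma_j$ is defined on $x$ if and only if both $x\sigma_i$ and $x\sigma_j$ are defined. The two sides then give the same word.
\end{lemma}

\begin{proof}
If $|i-j|\ge2$ the exchanges involve disjoint pairs of layers, so let $j=i+1$. Suppose the three layers have generators $\alpha,\beta,\lambda$ and left whiskers of lengths $a,b,c$. Put $d_\alpha=|t\alpha|-|s\alpha|$, and likewise for $\beta$. The conditions for $\sigma_i$ and $\sigma_{i+1}$ to apply to $x$ are
\[
\text{(A)}\quad a+|t\alpha|\le b,\qquad\qquad\text{(B)}\quad b+|t\beta|\le c.
\]
The three steps of $\sigma_i\sigma_{i+1}\sigma_i$ require, in turn, (A), $a+|t\alpha|\le c$ and (B). Those of $\sigma_{i+1}\sigma_i\sigma_{i+1}$ require (B), $a+|t\alpha|\le c-d_\beta$ and (A). In both cases the middle condition follows from (A) and (B). Both results have generators $\lambda,\beta,\alpha$ with left whiskers of lengths $c-d_\alpha-d_\beta$, $b-d_\alpha$ and $a$.
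\end{proof}

Hence $B_n^+$ acts partially on words of length $n$. The set
\[
L_x=\{g\in B_n^+\mid xg\text{ is defined}\}
\]
is closed under prefixes.

\begin{lemma}\label{lcm}
If $g,h\in L_x$ then $g\vee h\in L_x$.
\end{lemma}

\begin{proof}
We use induction on the length of $m=g\vee h$, for all $x$ at once. We may assume that $g=\sigma_ig'$ and $h=\sigma_jh'$. By Lemma \ref{local}, $\delta=\sigma_i\vee\sigma_j$ lies in $L_x$. The elements $g'$ and $\sigma_i^{-1}\delta$ of $L_{x\sigma_i}$ are prefixes of $\sigma_i^{-1}m$, so induction gives $g\vee\delta\in L_x$. Likewise $h\vee\delta\in L_x$. Now apply the inductive hypothesis at $x\delta$ to $\delta^{-1}(g\vee\delta)$ and $\delta^{-1}(h\vee\delta)$, whose least common multiple is $\delta^{-1}m$.
\end{proof}

\begin{defn}
The category $\C^+(p,q)$ has the words $p\Rightarrow q$ as objects, and one morphism $x\to xg$ for each $g\in L_x$. Equivalently, it is generated by the exchanges subject to the braid relations. Its groupoid reflection is $\C(p,q)$. For a pasting diagram $D\colon p\Rightarrow q$ we write $\C_D^+$ and $\C_D$ for the corresponding connected components, and call $\C_D$ the \emph{groupoid of composites} of $D$.
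\end{defn}

Every morphism $f$ of $\C_D$ has an underlying braid $\br(f)\in B_n$. The second half of the next statement is the coherence of interchangers of \cite[Appendix A.2]{Sch}.

\begin{prop}\label{faithful}
Every morphism of $\C_D$ has the form $gh^{-1}$ with $g,h$ in $\C_D^+$. The functor $\br\colon\C_D\to B_n$ is faithful, and so is $\C_D^+\to\C_D$.
\end{prop}

\begin{proof}
By Lemma \ref{lcm} every span in $\C_D^+$ extends to a commutative square, which gives the first claim. If an automorphism $gh^{-1}$ has trivial braid, then $g=h$ by Proposition \ref{garside}, so it is an identity. The same proposition shows that the composite $\C_D^+\to\C_D\to B_n$ is faithful.
\end{proof}

We now identify $\C_D$ inside the free $\Gray$-category, allowing generating $3$-cells for later use. Let $Q$ consist of $P$ and a set of \emph{$3$-generators} $A\colon a\Rrightarrow b$ between parallel words. A labelling of $Q$ in a $\Gray$-category $\mathcal K$ is the same as a $\Gray$-functor to $\mathcal K$ from the free $\Gray$-category $\FG(Q)$. Thus an equation holds under all labellings if and only if it holds in $\FG(Q)$.

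An \emph{elementary} rewrite is an instance of \eqref{exch} or a whiskered $3$-generator $uAv\colon uav\to ubv$. A \emph{step} applies an elementary rewrite or an inverse exchange to consecutive layers of a word. For words $a\colon p\Rightarrow p'$ and $c\colon q\Rightarrow q'$ that sit side by side, let
\[
\gamma_{a,c}\colon aq\cdot p'c\longrightarrow pc\cdot aq'
\]
be the sequence of exchanges that moves the layers of $c$, one after another, past those of $a$. The following presentation is essentially that of \cite[Section 2]{FM}.

\begin{prop}\label{free}
The $1$-cells and $2$-cells of $\FG(Q)$ are the paths and the words. Its $3$-cells are sequences of steps, modulo the following relations applied in any context.
\begin{enumerate}
\item[(R0)] An exchange and its inverse cancel.
\item[(R1)] Steps acting on the two factors of a word $x\cdot y$ commute.
\item[(R2)] For an elementary $\theta\colon a\to b$ between words $p\Rightarrow p'$ and a layer $\ell\colon q\Rightarrow q'$ on its right, $(\theta q\cdot p'\ell)\,\gamma_{b,\ell}=\gamma_{a,\ell}\,(p\ell\cdot\theta q')$. Likewise for a layer on its left.
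\end{enumerate}
The words $p\Rightarrow q$ and the $3$-cells that involve no $3$-generator form the groupoid $\C(p,q)$.
\end{prop}

\begin{proof}
Whiskering by paths and composing with words preserve the relations, and (R1) is the interchange law that makes each hom a $2$-category. Take the $\gamma_{a,c}$ as Gray cells. By construction they are invertible, compatible with whiskering, and trivial if $a$ or $c$ is empty. They are compatible with composition in $c$ by construction, and in $a$ by (R1). Together with (R1), this reduces their naturality to the case of an elementary rewrite and a single layer, which is (R2). So we have a $\Gray$-category. It is free because its cells are built from the generators by the operations of a $\Gray$-category, and (R0)--(R2) hold in every $\Gray$-category.

The relations preserve the multiset of $3$-generators used. When no $3$-generator is used, (R1) and (R2) amount to the two kinds of braid relation.
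\end{proof}

\begin{exmp}\label{scheme}
Regard a pasting scheme $\mathcal G$ as a computad, with top path $p$ and bottom path $q$. The faces used in a word $p\Rightarrow q$ add up to a cellular $2$-chain with boundary $p-q$. A plane complex has no non-zero $2$-cycles, so every face is used exactly once. An edge in the target of a face $F$ lies neither in $p$ nor in the target of another face, so $F$ comes before any face having that edge in its source. The order of the faces is therefore a linear extension of the relation $\triangleleft_{\mathcal G}$ of \cite{DV}. It determines the word, because paths in $\mathcal G$ do not repeat edges.

Some word $p\Rightarrow q$ exists by \cite{Power}. Any two linear extensions are connected by transpositions of adjacent incomparable faces, and such a transposition is an exchange or an inverse exchange. Hence there is exactly one pasting diagram $D\colon p\Rightarrow q$, and $\C_D$ has the same presentation as Di Vittorio's groupoid $\C_{\mathcal G}$. By Proposition \ref{free}, his composites are all the composites in the free $\Gray$-category, as he expected.
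\end{exmp}

\section{The pasting theorem}

The \emph{string diagram} $\Gamma_x$ of a word $x$ of length $n$ is drawn piecewise linearly in the rectangle $\Omega=[-1,1]\times[0,n+1]$, with the second coordinate increasing downwards \cite{JS}. Layer $i$ is a \emph{node} at $(0,i)$. The edges of the source and target of its generator are \emph{strings} that reach it from above and leave it downwards, called its \emph{inputs} and \emph{outputs}. Strings descend strictly and meet only at nodes. The strings at level $i+\frac12$ spell the path between layers $i$ and $i+1$. Their ends on $\partial\Omega$ are equally spaced along the top and the bottom.

\begin{defn}
A \emph{region} is a component of $\Omega\setminus(\Gamma_x\cup\partial\Omega)$. An \emph{island} is a component $C$ of $\Gamma_x$ that does not meet $\partial\Omega$. It \emph{encloses} the points that it separates from $\partial\Omega$, and it \emph{floats} in the unique adjacent region that it does not enclose. The number of islands floating in $R$ is $k(R)$. The word is \emph{rigid} if $k(R)\le1$ for all $R$.
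\end{defn}

By the next lemma, nodes, islands and regions can be followed along morphisms of $\C_D$. In particular rigidity is a property of $D$.

\begin{lemma}\label{homeo}
For $f\colon x\to y$ in $\C_D$, the braid $\br(f)$ is represented by a homeomorphism of $\Omega$ that takes $\Gamma_x$ to $\Gamma_y$ and respects the ordered lists of inputs and outputs of each node.
\end{lemma}

\begin{proof}
It suffices to treat one exchange \eqref{exch}. Two drawings of a word with nodes at the same heights are related by a height-preserving ambient isotopy. We may therefore arrange that, in the strip containing the two layers, the node $\alpha$ and the strings of $u$, $s\alpha$ and $t\alpha$ lie to the left of the central line, and everything else lies to the right. Keeping the boundary of the strip fixed, slide its left half down and its right half up until the two nodes have traded heights. This gives a drawing of $y$, which we move to $\Gamma_y$ without changing heights. The nodes have traced out the half twist $\sigma_i$.
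\end{proof}

Let $\PAut(x)$ be the group of automorphisms of $x$ in $\C_D$ whose braid is pure. Choose one node on each island. Deleting all strands except those of the chosen nodes on the islands floating in $R$ gives a homomorphism $\varphi_R\colon\PAut(x)\to\PB_{k(R)}$. We will show that
\[
\varphi=(\varphi_R)_R\colon\ \PAut(x)\longrightarrow\prod_R\PB_{k(R)}
\]
is an isomorphism.

\begin{prop}\label{inj}
The homomorphism $\varphi$ is injective.
\end{prop}

\begin{proof}
Let $\varphi(f)=1$, and represent $b=\br(f)$ by a homeomorphism $h$ as in Lemma \ref{homeo}. Since $h$ fixes all nodes and $\partial\Omega$, it maps each string to itself. After an isotopy we may assume that it is the identity on a regular neighbourhood of $\Gamma_x\cup\partial\Omega$. The closure of the complement of this neighbourhood has one component $S_R$ in each region $R$. It is a disc $\widehat S_R$ with one hole for each island floating in $R$. Thus $h$ is a product of commuting homeomorphisms $h_R$ supported in the $S_R$. Let $b_R\in\PB_n$ be the class of $h_R$. The discs $\widehat S_R$ are pairwise nested or disjoint, and we prove that $b_R=1$ by induction from the outermost discs inwards.

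Let $Z$ be the set of all nodes on islands floating in $R$. For $R'\ne R$, either $\widehat S_{R'}$ contains $\widehat S_R$, in which case $b_{R'}=1$ by induction, or $\widehat S_{R'}$ contains no point of $Z$. A homeomorphism supported in a disc without marked points is isotopic to the identity. So $b$ and $b_R$ become equal when we keep only marked points that belong to $Z$.

First keep the chosen nodes in $Z$. Since $\varphi_R(f)=1$, Proposition \ref{mcg} gives
\[
b_R=\prod_C\tau_C^{\,m_C},
\]
where $C$ ranges over the islands floating in $R$ and $\tau_C$ is the Dehn twist around the hole containing $C$. If $C$ is a single node then $\tau_C=1$ in $\PB_n$. Otherwise $C$ has two nodes joined by a string. If we keep only these two, $b_R$ becomes $\sigma_1^{\pm2m_C}$. But $b$ becomes trivial, because nodes joined by a string are never exchanged. So $m_C=0$, and $b_R=1$.

Hence $b=1$, and $f$ is the identity by Proposition \ref{faithful}.
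\end{proof}

To prove surjectivity we must move islands around each other, although they may be interlocked with the rest of the diagram. A \emph{block} in a word is a run of consecutive layers written as $uzv$, for a word $z$ and paths $u,v$. To \emph{contract} the block is to adjoin a new generator $\zeta$ parallel to $z$ and replace the block by the layer $u\zeta v$. Substituting $z$ for $\zeta$ turns an exchange involving $\zeta$ into a Gray cell, which is a sequence of exchanges. So any rewriting of the contracted word can be performed on the original one.

\begin{lemma}\label{gather}
Let $C$ be an island of $x$. There is a morphism $x\to y$ in $\C_D$ such that, in $y$, the nodes of $C$ and the nodes it encloses form a block $uzv$ with $z$ a scalar.
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $C$. If there is only one, it has no strings and we are done. Otherwise choose a string of $C$ of least vertical extent, say from the node $a$ down to the node $a'$. Every output of $a$ and every input of $a'$ then crosses all levels between $a$ and $a'$. Let $e_1,\dots,e_m$ be the strings from $a$ to $a'$, from left to right. An output of $a$ between $e_1$ and $e_m$ lies between two inputs of $a'$, so is itself an input of $a'$, and conversely. Thus the $e_i$ are consecutive both as outputs of $a$ and as inputs of $a'$.

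Each layer strictly between $a$ and $a'$ acts to the left of $e_1$, between $e_1$ and $e_m$, or to the right of $e_m$. Consecutive layers of different kinds are separated by a string and can be transposed. We may therefore sort these layers into three blocks $z_l,z_c,z_r$, in any order we like.

Either $a$ has no output to the left of $e_1$, or $a'$ has no input to the left of $e_1$. Indeed, suppose that the string just to the left of $e_1$ is an output of $a$ at the level below $a$, and an input of $a'$ at the level above $a'$. Both strings cross both levels, and strings do not cross each other, so they coincide. This contradicts the choice of $e_1$. In the first case $z_l$ can be moved above $a$, and in the second it can be moved below $a'$. The same applies to $z_r$.

After these moves $a,z_c,a'$ are consecutive. They form a block whose whiskers consist of the strings not attached to any of its nodes. Contracting this block collapses to a point the arc or disc bounded by $e_1$ and $e_m$. This turns $C$ into an island with fewer nodes, which encloses the same nodes as before except for those of $z_c$. Apply the inductive hypothesis and substitute the block back.
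\end{proof}

\begin{prop}\label{surj}
The homomorphism $\varphi$ is surjective. If $D$ is not rigid, then some composite of $D$ has a non-identity endomorphism in $\C_D^+$ whose braid is pure.
\end{prop}

\begin{proof}
Fix a region $R$ and put $k=k(R)$. Apply Lemma \ref{gather} to the islands floating in $R$ one at a time, contracting each resulting block. We obtain a word with $k$ isolated nodes $\zeta_1,\dots,\zeta_k$ floating in one region.

Consider the word obtained by erasing these nodes, and call the intervals between strings at a half-integer level \emph{gaps}. At a layer $u\alpha v$, each vertex of $u$ and each vertex of $v$ determines one gap above and one gap below. Call these two gaps adjacent. Cutting $\Omega$ into strips shows that two gaps lie in the same region exactly when they are joined by a chain of adjacent gaps. An exchange or its inverse moves an isolated node from a gap to any adjacent gap. Two consecutive isolated nodes can also be transposed without changing their gaps. Hence all the $\zeta_i$ can be brought into a single gap, as $k$ consecutive layers with the same whiskers. There, every exchange among them and every inverse exchange is defined, so each $b\in\PB_k$ is the braid of an automorphism.

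Substitute the blocks back. We get an automorphism of a composite $y$ of $D$ in which strands cross only if they lie in two different blocks, and the blocks cross according to $b$. Its image under $\varphi_R$ is $b$. For $R'\ne R$, the chosen nodes used by $\varphi_{R'}$ lie either all in one block or all outside the blocks, so its image under $\varphi_{R'}$ is trivial. Transport from $y$ to $x$ changes each $\varphi_{R'}$ only by conjugation in $B_{k(R')}$. The image of $\varphi$ therefore contains the factor $\PB_{k(R)}$.

For the last claim choose $R$ with $k\ge2$ and take $b=\sigma_1^2$.
\end{proof}

\begin{thm}\label{main}
Let $D$ be a pasting diagram on any computad, and let $x$ be a composite of $D$. The groupoid $\C_D$ is connected, and
\[
\PAut(x)\cong\prod_R\PB_{k(R)}.
\]
This subgroup has finite index in $\Aut(x)$, and equals $\Aut(x)$ if no generator occurs twice in $D$. Moreover, the following are equivalent:
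\begin{enumerate}
\item[(a)] $\C_D$ is contractible;
\item[(b)] $\C_D^+$ has a terminal object;
\item[(c)] $D$ is rigid.
\end{enumerate}
\end{thm}

\begin{proof}
Connectedness holds by definition, and the isomorphism is given by Propositions \ref{inj} and \ref{surj}. The group $\PAut(x)$ is the kernel of the action of $\Aut(x)$ on the nodes, and this action preserves the generators that label them. This gives the two claims about the index. Since $\Aut(x)$ embeds in the torsion-free group $B_n$, it is trivial if and only if $\PAut(x)$ is. So (a) is equivalent to (c).

The groupoid reflection of a category with a terminal object is contractible, so (b) implies (a). Assume (a). By Proposition \ref{faithful}, parallel morphisms of $\C_D^+$ are equal, so there is no cycle of exchanges. As $D$ has finitely many composites, one of them, say $y$, admits no exchange. For any $x'$, write a morphism $x'\to y$ as $gh^{-1}$. Then $h\in L_y=\{1\}$, so $g\colon x'\to y$ lies in $\C_D^+$. Thus $y$ is terminal.
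\end{proof}

\begin{exmp}\label{noscalar}
All pasting diagrams on $P$ are rigid if and only if $P$ has no scalars. Indeed, an island yields a scalar by Lemma \ref{gather}, and if $z$ is a scalar then $z\cdot z$ is not rigid.

For instance, take distinct objects $X,Y$, edges $f\colon X\to Y$ and $g\colon Y\to X$, and generators $\eta\colon1_X\Rightarrow fg$ and $\epsilon\colon gf\Rightarrow1_Y$. A scalar would have to begin with $\eta$ at $X$ and end with $\epsilon$ at $Y$, so there is none. If we also add a cup $1_Y\Rightarrow gf$ and a cap $fg\Rightarrow1_X$, scalars appear. Any number of concentric circles is then a rigid diagram, while two circles side by side are not.
\end{exmp}

\begin{rmk}
Without inverse exchanges, the proof of Proposition \ref{free} identifies $\C_D^+$ with the category of composites in the free lax $\Gray$-category. So the terminal composite found in \cite{DV} for pasting schemes exists exactly for rigid diagrams.
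\end{rmk}

\section{The pasting theorem in dimension three}

Let $Q$ consist of a computad $P$ and a set of $3$-generators, and let $\FS(Q)$ be the free strict $3$-category on $Q$. Every free strict $3$-category arises in this way, by choosing composites for the sources and targets of its $3$-generators. A strict $3$-category is a $\Gray$-category whose Gray cells are identities. Hence a presentation of $\FS(Q)$ is obtained from Proposition \ref{free} by replacing words with their pasting diagrams and erasing all exchanges from the relations. Let $\pi\colon\FG(Q)\to\FS(Q)$ be the quotient map.

\begin{defn}
A \emph{$3$-dimensional pasting diagram} is a $3$-cell $\Phi\colon D\Rrightarrow D'$ of $\FS(Q)$. A \emph{slice} of $\Phi$ is a pasting diagram $E$ such that $\Phi$ factors as $D\Rrightarrow E\Rrightarrow D'$. Given composites $x$ of $D$ and $y$ of $D'$, a \emph{composite of $\Phi$ from $x$ to $y$} is a $3$-cell $f\colon x\Rrightarrow y$ with $\pi(f)=\Phi$.
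\end{defn}

\begin{thm}\label{three}
Let $\Phi$, $x$ and $y$ be as above.
\begin{enumerate}
\item[(a)] There is a composite of $\Phi$ from $x$ to $y$. It is unique if all slices of $\Phi$ are rigid.
\item[(b)] Suppose that the $3$-generators occurring in $\Phi$ have non-empty words as sources and targets. If some slice is not rigid, there are infinitely many composites from $x$ to $y$.
\item[(c)] The map $\pi$ is a triequivalence if and only if $P$ has no scalars.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Represent $\Phi$ by a sequence $r_1,\dots,r_m$ of steps that apply $3$-generators, such that the target of each step and the source of the next are composites of the same slice. Choosing morphisms $g_i$ in the groupoids of composites of these slices gives a composite
\[
g_0\,r_1\,g_1\cdots r_m\,g_m\colon\ x\Rrightarrow y,
\]
and every composite has this form. If the slices are rigid, the $g_i$ are unique by Theorem \ref{main}, so each representing sequence determines one composite.

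Two representing sequences are connected by a chain of moves. Each move replaces $\rho$ by $\rho'$, with exchanges erased from both, for some relation $\rho=\rho'$ of Proposition \ref{free}. By uniqueness of the $g_i$, the composites before and after the move can be written as $f\rho f'$ and $f\rho'f'$ with the same $f$ and $f'$. So they are equal.

(b) We construct a weighted writhe. To a sequence of steps from $x$ to $y$ associate an acyclic directed graph. It has an initial vertex, a final vertex, and one inner vertex for each step that applies a $3$-generator. Its edges are obtained by following layers through the exchanges. An edge starts when a layer appears in $x$ or in the target of a $3$-generator, and it ends when that layer is used in the source of a $3$-generator or reaches $y$.

Let $w(e)$ be the number of directed paths from the initial to the final vertex that contain the edge $e$. At each inner vertex, the incoming and outgoing edges have the same total weight. By hypothesis each inner vertex has both an incoming and an outgoing edge, so all weights are positive. Put
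\[
\omega=\sum\pm\,w(e)\,w(e').
\]
The sum is over the exchanges, with sign $+$, and the inverse exchanges, with sign $-$, and $e,e'$ are the two edges being transposed.

The relations of Proposition \ref{free} do not change the graph. Clearly (R0) and (R1) preserve $\omega$. So does (R2) when $\theta$ is an exchange, since the same three pairs are transposed on both sides. When $\theta$ applies a $3$-generator, the layer $\ell$ passes each incoming edge of its vertex on one side of (R2), and each outgoing edge on the other. These contributions agree. So $\omega$ is an invariant of $3$-cells.

By Proposition \ref{surj}, a non-rigid slice has a composite $z$ with a non-empty cycle of exchanges $g$ whose braid is pure. By (a) there are $f\colon x\Rrightarrow z$ and $f'\colon z\Rrightarrow y$ with $\pi(ff')=\Phi$. The composites $fg^jf'$ all have the same graph, and $\omega(fg^jf')$ is strictly increasing in $j$.

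(c) The map $\pi$ is bijective on objects and $1$-cells and surjective on $2$-cells. It is therefore a triequivalence exactly when every $\Phi$ has a unique composite from any $x$ to any $y$. If there are no scalars this follows from (a) and Example \ref{noscalar}. If $z$ is a scalar, then $z\cdot z$ has non-trivial automorphisms above the identity, by Theorem \ref{main} and Proposition \ref{free}.
\end{proof}

\begin{rmk}
The hypothesis in (b) is needed. Take one generator $\zeta$ with empty source and target, and one $3$-generator $A$ from the empty word to $\zeta$. Then $A\cdot A$ has a non-rigid target. But it absorbs the exchange on $\zeta\cdot\zeta$ by naturality, so its composite is unique. For an individual diagram with such $3$-generators we have only the sufficient condition (a).
\end{rmk}

\section{Pasting in weak higher categories}\label{beyond}

Let $\FW(P)$ be the free $(\infty,2)$-category on a computad $P$. It is obtained from the free category on the underlying graph by attaching the generators along a homotopy pushout. As in \cite{HORR}, we model $(\infty,2)$-categories by categories enriched in simplicial sets with the Joyal model structure \cite{Lurie}. Attaching a generator then means freely adjoining a $1$-simplex to a hom. This is a pushout along a cofibration between cofibrant objects, so it is a homotopy pushout.

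Thus the $k$-simplices of $\FW(P)$ form the free category on the edges of $P$ and the pairs $(\alpha,\vartheta)$, where $\alpha$ is a generator and $\vartheta\colon[k]\to[1]$ is a monotone surjection. Let $K$ be one of the homs of $\FW(P)$, and write $\square^m=(\Delta^1)^m$. Each $m$-cube with the appropriate endpoints gives a map $\square^m\to K$. Each simplex of $K$ comes from a unique cube, its \emph{carrier}, and a unique simplex of $\square^m$ running from the first vertex to the last.

The following proof uses cube chains, introduced by Ziemia\'nski for directed path spaces \cite{Ziem} and related to configuration spaces in \cite{PZ}. Its second step is a version of Deligne's asphericity argument \cite{Deligne}.

\begin{thm}\label{infty}
For any computad $P$ and parallel paths $p,q$, the space of $2$-cells $p\Rightarrow q$ in $\FW(P)$ is weakly equivalent to the nerve of $\C(p,q)$. In particular, the component above a pasting diagram $D$ is aspherical, and it is contractible if and only if $D$ is rigid.
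\end{thm}

\begin{proof}
A \emph{necklace} is a finite sequence of simplices, with the last vertex of each glued to the first vertex of the next. For a simplicial set $X$ with two chosen vertices, let $\Nec(X)$ be the category of necklaces over $X$ that run from the first chosen vertex to the second, with maps preserving the endpoints. Dugger and Spivak \cite{DS} prove that its nerve is weakly equivalent to the mapping space between these vertices in the simplicial category $\mathfrak CX$, that is, in the $\infty$-category presented by $X$. We construct functors
\[
\Nec(K)\longrightarrow\Ch,\qquad\Ch^{\mathrm{op}}\longrightarrow\C^+(p,q)\longrightarrow\C(p,q),
\]
and apply Quillen's Theorem A to each.

\emph{Step 1.} An object $c$ of $\Ch$ is a composable sequence of cubes of positive dimension leading from $p$ to $q$. It gives a map to $K$ from a wedge of cubes $\square^c$. A morphism $c'\to c$ is an ordered partition of the coordinates of each cube of $c$, such that the resulting sequence of faces is $c'$. It gives a map $\square^{c'}\to\square^c$ over $K$.

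Send a necklace $T$ to the sequence $c(T)$ of carriers of its simplices, omitting $0$-cubes. The carrier of a simplex lying in a cube is the face spanned by its first and last vertices. So every endpoint-preserving lift $T\to\square^c$ factors through a unique morphism $c(T)\to c$. This makes $c(-)$ a functor, and identifies its comma category over $c$ with $\Nec(\square^c)$. The mapping space between the endpoints in $\mathfrak C\square^c$ is the product of those of the cubes. These are contractible, since each cube is the nerve of a poset.

\emph{Step 2.} Send $c$ to the word $x(c)$ obtained by reading each cube from left to right. A morphism $c'\to c$ reorders the coordinates by a permutation $w$, and we send it to $\widetilde w\colon x(c)\to x(c')$. This is functorial, because a further partition only inverts pairs that are not yet inverted. The object $c$ amounts to the word $x(c)$ together with the set $J$ of indices $j$ such that layers $j$ and $j+1$ come from the same cube. Here $J$ can be any set of indices of exchanges that apply to $x(c)$.

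Fix a word $y$. By Lemma \ref{lcm}, the objects of the comma category under $y$ are the pairs $(g,J)$ with $g\in B_n^+$ and $g\Delta_J\in L_y$. The morphisms out of $(g,J)$ are indexed by ordered partitions, and by cancellation they have distinct targets $(g\widetilde w,J')$. Ordered partitions index the faces of a permutohedron. So the comma category is opposite to the face poset of a regular cell complex with vertex set $L_y$, in which $(g,J)$ is a product of permutohedra. This cell is a simple polytope of dimension $|J|$, and $g\Delta_J$ is its unique longest vertex.

Build the complex by adding the vertices $t$ in order of length, each together with the cells whose longest vertex is $t$. For $t\ne1$, let $I\ne\emptyset$ be the set of $j$ such that $\sigma_j$ is a suffix of $t$. By Proposition \ref{garside} these cells are the $(t\Delta_J^{-1},J)$ with $J\subseteq I$. They are exactly the $2^{|I|}$ faces containing $t$ of the polytope $(t\Delta_I^{-1},I)$. A polytope of positive dimension deformation retracts onto the union of the faces that miss a given vertex. So no stage changes the homotopy type, and the complex is contractible.

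\emph{Step 3.} The comma category of $\C^+(p,q)\to\C(p,q)$ under a word is a non-empty directed preorder, by Proposition \ref{faithful}. Hence it is contractible.

The last assertion of the theorem now follows from Theorem \ref{main}.
\end{proof}

From now on a computad $Q$ may have any finite dimension $n$, and $\FS(Q)$ is the strict $n$-category it generates. Recall that $Q$ is a \emph{homotopy computad} if, for each $d$, the pushout that attaches the $d$-generators to $\FS(Q_{\le d-1})$ remains a pushout of $(\infty,n)$-categories. The papers \cite{Campion,Chanavat} use flagged $(\infty,n)$-categories. Their condition implies ours, because localization preserves pushouts, so the counterexamples below apply to both.

Henry \cite{Henry2} observed that whiskering leads to non-contractible pasting shapes. Our first example also relies on a whisker.

\begin{prop}\label{ex3}
Let $Q$ have objects $0,1,2,3$, edges $a,b\colon0\to1$, $f\colon1\to2$ and $c,d\colon2\to3$, and generators
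\[
\alpha,\alpha'\colon a\Rightarrow b,\qquad\beta,\beta'\colon c\Rightarrow d,\qquad
A\colon\alpha f\Rrightarrow\alpha'f,\qquad B\colon f\beta\Rrightarrow f\beta'.
\]
Then $Q$ is non-unital and is not a homotopy computad.
\end{prop}

\begin{proof}
No source or target of a generator is an identity. Model $(\infty,3)$-categories by categories enriched in $\Theta_2$-spaces, which form a cartesian model category whose cofibrations are the monomorphisms \cite{BR}. Let $G$ be the free-standing $2$-cell and $\partial G$ its boundary, a parallel pair of arrows. Then $\FS(Q_{\le2})$ is the free enriched category on the graph with homs $\partial G$, $*$, $\partial G$ between consecutive objects. In particular it is cofibrant. Its homs from $0$ to $2$ and from $1$ to $3$ are $\partial G$, and its hom from $0$ to $3$ is $\partial G\times\partial G$.

The homotopy pushout is computed by freely enlarging the first two of these homs along $\partial G\to G$. Attaching $A$ changes the hom from $0$ to $3$ into $G\times\partial G$. Attaching $B$ then changes it into
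\[
(G\times\partial G)\ \cup_{\partial G\times\partial G}\ (\partial G\times G).
\]
The classifying space functor preserves homotopy pushouts and finite products, so the classifying space of this hom is $(D^2\times S^1)\cup_{S^1\times S^1}(S^1\times D^2)=S^3$.

The hom from $0$ to $3$ in $\FS(Q)$ is the same pushout taken in strict $2$-categories. The $2$-cells $afc\Rightarrow bfd$ are the four horizontal composites of $\alpha$ or $\alpha'$ with $f$ and with $\beta$ or $\beta'$. The whiskerings of $A$ and $B$ form a square on them, which commutes by interchange. So this pushout is $G\times G$, whose classifying space is contractible.
\end{proof}

The obstruction is that $A$ and $B$ commute in two ways, according to which of them uses the whisker $f$ higher up. A $\Gray$-category has no cells of dimension $4$ with which to tell these apart, in agreement with Theorem \ref{three}.

A non-unital computad is \emph{regular} \cite{Henry2} if the shape of each generator has spherical boundary: for each $k$ below its dimension, its $k$-source and $k$-target meet exactly in its $(k-1)$-boundary. This rules out the whisker $f$. Our second example uses instead three rewrites that depend on each other cyclically, so that any two can be performed at once but not all three. Cyclic dependence also underlies the counterexamples to strict freeness of Forest \cite{Forest} and Hadzihasanovic \cite{Had}.

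\begin{prop}\label{ex4}
There is a finite regular computad of dimension $4$ that is not a homotopy computad.
\end{prop}

\begin{proof}
\emph{The computad.} Take one object, one edge $f$, and generators $\alpha_1\colon f\Rightarrow ff$, $\alpha_4\colon ff\Rightarrow f$ and $\alpha_2,\alpha_3,\alpha_5,\alpha_6\colon f\Rightarrow f$. Indices are read modulo $6$. The nodes of
\[
H=\alpha_1\cdot\alpha_2f\cdot\alpha_3f\cdot f\alpha_6\cdot f\alpha_5\cdot\alpha_4
\]
form a hexagon in the cyclic order $1,\dots,6$. Let $H_i$ be the unwhiskered subdiagram on the nodes $i,i+1$, and for odd $i$ let $K_i$ be the one on $i,i+1,i+2$. Add $3$-generators $T_i\colon H_i\Rrightarrow H_i$ for all $i$. For odd $i$, let $V_i\colon K_i\Rrightarrow K_i$ apply $T_i$ and then $T_{i+1}$. For $J\subseteq\{1,3,5\}$, let $Q_J$ be obtained by adding a $4$-generator $A_i\colon V_i\to V_i$ for each $i\in J$. Put $S_J=\FS(Q_J)$ and $S=S_{\{1,3,5\}}$.

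The shapes of $H_i$ and $K_i$ are discs with no interior vertex, whose source and target paths meet only at their ends. The shape of $V_i$ consists of two $3$-balls glued along one face. Every face and every interior edge of $K_i$ is interior to $H_i$ or to $H_{i+1}$, so the $2$-source and $2$-target of this shape meet only in their boundary circle. Hence all the $Q_J$ are regular. We show that they cannot all be homotopy computads.

\emph{Three commuting $4$-cells.} Let $t_i\colon H\Rrightarrow H$ apply $T_i$ inside $H$, and let $\widehat A_i\colon t_it_{i+1}\to t_it_{i+1}$ apply $A_i$ inside $H$. The contexts are unique by Example \ref{scheme}, applied to the shape of $H$ with the subdiagram contracted. If $H_j$ is disjoint from $H_i$ or from $K_i$, the two appear as blocks in one of the composites of $H$ with node orders
\[
123654,\qquad165234,\qquad126534,\qquad162354.
\]
So $t_j$ then commutes with $t_i$, respectively with $\widehat A_i$. Consider $U=t_1t_3t_5t_2t_4t_6$. For each odd $i$ we have
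\[
U=t_{i+4}\,(t_{i+2}t_{i+3})\,(t_it_{i+1})\,t_{i+5}.
\]
Define an endomorphism of $U$ by $a_i=t_{i+4}\,(t_{i+2}t_{i+3})\,\widehat A_i\,t_{i+5}$. Then
\[
a_{i+2}=t_i\,t_{i+4}\,t_{i+5}\,\widehat A_{i+2}\,t_{i+1}=t_{i+4}\,\widehat A_{i+2}\,(t_it_{i+1})\,t_{i+5},
\]
so $a_i$ and $a_{i+2}$ commute by interchange. We obtain compatible homomorphisms $\N^J\to\operatorname{End}_{S_J}(U)$ for all $J$.

\emph{Indecomposability.} All $3$-cells and $4$-cells of $S$ are endomorphisms. The number of occurrences of a $d$-generator in a $d$-cell is well defined and additive under all compositions. If $T_i$ occurs in an endomorphism of a $2$-cell, then $\alpha_i$ and $\alpha_{i+1}$ occur in that $2$-cell. If $A_i$ occurs in an endomorphism of a $3$-cell, then $T_i$ and $T_{i+1}$ occur in that $3$-cell.

Suppose that $U$ is the composite of $3$-cells $X$ and $Y$ along a $k$-cell, with $k\le2$, and that each of $A_1,A_3,A_5$ occurs in an endomorphism of $X$ or of $Y$. We claim that $X$ or $Y$ is the identity on that $k$-cell.

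If $k\le1$, each $\alpha_i$ occurs in the $2$-source of exactly one factor, and that factor contains both $T_{i-1}$ and $T_i$. So one factor contains all the $T_i$ and all the $\alpha_i$, and the other is the identity on a path. If $k=0$ this path is empty, since the source of $H$ has length one and the factor containing the $\alpha_i$ has a non-empty source path.

If $k=2$, each of the pairs $\{T_1,T_2\}$, $\{T_3,T_4\}$, $\{T_5,T_6\}$ lies within one factor. In every expression for $U$ as a sequence of steps, $T_3$ precedes $T_2$, $T_5$ precedes $T_4$, and $T_1$ precedes $T_6$. Indeed, only (R1) can reorder two $3$-generators, and it does not apply when they use the same node of $H$. So if $X$ contains one of the three pairs, it contains all of them. This proves the claim.

\emph{The obstruction.} Replace each category of $3$-cells and $4$-cells of $S$ by its nerve. This gives an object $NS$ of the category obtained from simplicial sets by taking enriched categories three times. The localization from simplicial sets to $\infty$-categories preserves finite products. By change of enrichment \cite{GH}, every such object therefore presents an $(\infty,4)$-category, functorially and with the $\infty$-categories of $3$-cells presented by the given simplicial sets.

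Remove from $NS$ the simplices that are sequences of endomorphisms of $U$ in which all three of $A_1,A_3,A_5$ occur. The remainder $Z$ is closed under faces and degeneracies. It is also closed under compositions: by the claim, if a composite of two simplices has been removed, then it equals one of the two. Moreover, $Z$ contains the image of $NS_J$ for every proper subset $J$.

Suppose that every $Q_J$ is a homotopy computad. Then each $S_J$ is obtained from $S_\emptyset$ by attaching the $A_i$ with $i\in J$ in $(\infty,4)$-categories. It follows that $S$ is the homotopy colimit of the $S_J$ over the proper subsets $J$. So the cocone from the $S_J$ to $Z$ factors through $S$.

Now pass to the $\infty$-categories of $3$-cells $H\Rrightarrow H$, to their classifying spaces, and to the component of $U$. Write $Z_U$ for this component in $Z$. Let $F\subseteq N(\N^3)$ be the union of the $N(\N^J)$ with $J$ proper, which is also their homotopy colimit. The $a_i$ give a map $F\to Z_U$, and counting the $A_i$ gives a retraction $Z_U\to F$. The factorization of the cocone shows that $F\to Z_U$ factors up to homotopy through $N(\N^3)\to N(\operatorname{End}_S(U))$. So $F$ is a homotopy retract of $N(\N^3)$.

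Up to homotopy, $N(\N^3)$ is the $3$-torus and $F$ is its $2$-skeleton. The torus has $\pi_2=0$. But $\pi_2(F)\ne0$, since the universal cover of the $2$-skeleton is the union of the boundaries of the unit cubes in $\mathbb R^3$. This is a contradiction.
\end{proof}

\begin{thm}\label{henry}
A computad of dimension at most $2$ is a homotopy computad if and only if it has no scalars. In particular this holds if it is non-unital. There are a non-unital computad of dimension $3$ and a regular computad of dimension $4$ that are not homotopy computads.
\end{thm}

\begin{proof}
The free category on a graph is also the free $\infty$-category on it. So a computad $P$ of dimension at most $2$ is a homotopy computad exactly when $\FW(P)\to\FS(P)$ is an equivalence. By Theorem \ref{infty} this says that all pasting diagrams are rigid, and by Example \ref{noscalar} that there are no scalars. The first layer of a scalar has a generator with empty source, so a non-unital computad has none. The remaining claims are Propositions \ref{ex3} and \ref{ex4}.
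\end{proof}

\begin{rmk}
Since regular computads of dimension at most $3$ are homotopy computads \cite{Chanavat}, both counterexamples have the least possible dimension. They concern the preservation of pushouts, and we draw no conclusion about the general Simpson conjecture for $\infty$-groupoids stated in \cite{Henry2}.
\end{rmk}

\end{document}
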